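\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}

\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\bt{\mathbf{t}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bw{\mathbf{w}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}

\title{The $k$-binomial complexity of Thue--Morse words in an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bt_{q,m}$ be the infinite word whose $n$th letter is the sum of the base-$q$ digits of $n$, reduced modulo $m$. Its $k$-binomial complexity counts its factors of a given length, two factors being identified when every subword of length at most $k$ occurs equally often in both. This function was known for $q=m$. We treat all pairs $(q,m)$. If $m$ divides $q$, we obtain an exact formula for every $k\ge2$ and every length $n\ge q^{k+4}$. Otherwise, for all large $k$, the $k$-binomial complexity equals the factor complexity at every length. We prove the same equality for the fixed points of all primitive morphisms with an invertible incidence matrix. The proof replaces factors by self-similar distributions and shows that a bounded number of moments tells them apart.
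\end{abstract}

\maketitle

\section{Introduction}

The Thue--Morse word $\bt=01101001\cdots$ records the parity of the sum of the binary digits of the integers. With a base $q\ge2$ and a modulus $m\ge2$, the same rule gives the generalized Thue--Morse word $\bt_{q,m}$ over $\mathbb{Z}/m\mathbb{Z}$ \cite{AS}. It is the fixed point starting with $0$ of the morphism
$$\sigma_{q,m}:a\mapsto a\,(a+1)\cdots(a+q-1).$$
Its factor complexity is known for all $q$ and $m$ \cite{Starosta}.

\medskip
The $k$-binomial complexities of Rigo and Salimov \cite{RS} lie between the abelian complexity and the factor complexity. Two opposite behaviors have been observed. For a fixed point of a Parikh-constant morphism, or more generally of a Parikh-collinear one, all these functions are bounded \cite{RS,RSW}. Lejeune, Leroy and Rigo computed them for $\bt=\bt_{2,2}$ \cite{LLR}. L\"u, Chen, Wen and Wu treated $\bt_{m,m}$ for $k=2$ \cite{LCWW}, and Golafshan, Rigo and Whiteland treated $\bt_{m,m}$ for all $k$ \cite{GRW}.

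At the other extreme, the $2$-binomial complexity of a Sturmian word is its factor complexity \cite{RS}. The same holds for the Tribonacci word, by a computer-assisted proof \cite{LRR}, and for several generalizations of Sturmian words \cite{Vivion}. Images of Sturmian words under powers of the Thue--Morse morphism satisfy this equality for larger values of $k$ \cite{RSW}. We know of no earlier criterion that gives such an equality from the incidence matrix of a morphism.

\medskip
We show that both behaviors occur among the words $\bt_{q,m}$, according to whether $m$ divides $q$ or not (Theorem~\ref{the:main}). In the first case we extend the formulas of \cite{LLR,GRW}. We follow the plan of these papers and of \cite{RSW}: a class is described by two boundary words and a Parikh vector, and these data are then counted. For binary words in a base $q>2$, some classes have two such descriptions, which gives a new term in the formula.

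The second case needs another method, and that method applies to every primitive morphism with an invertible incidence matrix (Theorem~\ref{the:general}). We attach to the letters distributions that solve a refinement equation. Such objects are classical in wavelet theory \cite{DL}, and they are close to the finitely additive measures on self-similar tilings of \cite{BS}. What we add is a uniform bound on the number of moments needed to distinguish two factors.

\medskip
Section~\ref{sec:basics} contains the definitions and the precise statements. The distributions are built in Section~\ref{sec:dist} and used in Section~\ref{sec:moments}, which settles the case $m\nmid q$. The last two sections deal with the case $m\mid q$: we characterize the equivalent factors in Section~\ref{sec:cut} and count the classes in Section~\ref{sec:count}.

\section{Basics}\label{sec:basics}

Let $A$ be a finite alphabet. Positions in words are numbered from $0$, and $u_{[i,j)}=u_i\cdots u_{j-1}$. The Parikh vector of $u$ is $P(u)=\sum_a|u|_a\,e_a$, where $(e_a)_{a\in A}$ is the canonical basis. The incidence matrix of a morphism $\sigma$ has columns $P(\sigma(a))$. The morphism is {\em Parikh-constant} if these columns are equal, and {\em primitive} if some power of the matrix is positive.

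\subsection{Binomial coefficients and binomial equivalence}

The coefficient $\binom{u}{w}$ is the number of occurrences of $w$ as a subword, i.e., a subsequence, of $u$.

\begin{definition}[Binomial equivalence and complexity]
We write $u\sim_k v$ if $\binom uw=\binom vw$ whenever $|w|\le k$. If $\Fac_n(\bx)$ is the set of factors of length $n$ of an infinite word $\bx$, then
$$p_{\bx}(n)=\#\Fac_n(\bx)\quad\text{and}\quad b_{\bx,k}(n)=\#\left(\Fac_n(\bx)/\!\sim_k\right)$$
are its {\em factor complexity} and its {\em $k$-binomial complexity}.
\end{definition}

\subsection{Context of this paper}

Our starting point is the following result.

\begin{theorem}\cite{LLR}\label{the:LLR}
Let $k\ge1$. If $n<2^k$, then $b_{\bt,k}(n)=p_\bt(n)$. If $n\ge2^k$, then $b_{\bt,k}(n)$ equals $3\cdot2^k-3$ when $2^k$ divides $n$, and $3\cdot2^k-4$ otherwise.
\end{theorem}

To state our formula, assume that $q=dm$ for an integer $d$. Let $\|N\|$ be the distance from $N$ to $q\mathbb{Z}$, and set
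$$\chi(N)=\max(0,d-\|N\|),\qquad
\kappa(N)=\begin{cases}1,&\text{if }q\mid N;\\ 2m-2,&\text{if }d\nmid N\text{ and }\chi(N)=0;\\ m,&\text{otherwise,}\end{cases}$$
\begin{align*}
E(N)&=m(m-1)\bigl(d(m-1)+\chi(N)\bigr)+m\,\kappa(N),\\
R(N)&=m(m-1)\bigl((d-1)(m-1)+\min\{\chi(N),\chi(N+1)\}\bigr)+\tfrac12m^2(m-1)+m.
\end{align*}
Finally, let $V(N)$ be the number of classes modulo $(1,\ldots,1)$ of the vectors $P(p')-P(p)$, where $p,p'$ are possibly empty proper prefixes of the words $a^d(a+1)^d\cdots(a+m-1)^d$, $a\in\mathbb{Z}/m\mathbb{Z}$, and $|p'|-|p|\equiv N\pmod q$. For $m=2$, we will see that $V(N)=q+1-\|N\|$. All these functions have period $q$ and do not involve $k$.

\begin{theorem}\label{the:main}
Let $q,m\ge2$ and $\bx=\bt_{q,m}$.
\begin{enumerate}
\item If $m\nmid q$, there exists $k_0$ such that $b_{\bx,k}(n)=p_\bx(n)$ for all $k\ge k_0$ and all $n\ge0$.
\item If $q=dm$, let $k\ge2$, $B=mq^{k-2}$ and $n\ge q^{k+4}$. Write $n=NB+r$ with $0\le r<B$. Then
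$$b_{\bx,k}(n)=\begin{cases}
V(N)+(B-1)E(N)-c(N),&\text{if }r=0;\\
2R(N)+(B-r-1)E(N)+(r-1)E(N+1),&\text{otherwise,}
\end{cases}$$
where $c(N)=2(d-1)\kappa(N)$ if $m=2$ and $k\ge3$, and $c(N)=0$ in all other cases.
\end{enumerate}
\end{theorem}

For $q=m=2$, we have $E=6$, $R=4$ and $c=0$, and $V(N)$ is $3$ or $2$ according to the parity of $N$. This gives the two values of Theorem~\ref{the:LLR}. For $q=m$, we get the formula of \cite{GRW}. The first part of Theorem~\ref{the:main} is proved together with the next result.

\begin{theorem}\label{the:general}
Let $\bx$ be an infinite fixed point of a primitive morphism whose incidence matrix has a non-zero determinant. There exists $k_0$ such that $b_{\bx,k}=p_\bx$ for all $k\ge k_0$.
\end{theorem}

This covers, for instance, the period-doubling word and the fixed points of all irreducible Pisot substitutions.

These statements have two limitations. The integer $k_0$ comes from a compactness argument, and we give no bound for it; see Remark~\ref{rem:k0}. Also, the threshold $q^{k+4}$ is not optimal: for $q=m$, the formula is known to hold from $m^k$ on \cite{LLR,GRW}.

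\subsection{Basic facts about binomial coefficients}

\begin{lemma}\cite{LLR,RSW}\label{lem:basic}
The relation $\sim_k$ is a congruence, and $pus\sim_kpvs$ implies $u\sim_kv$. If $\tau$ is a Parikh-constant morphism and $u\sim_kv$, then $\tau(u)\sim_{k+1}\tau(v)$.
\end{lemma}

\begin{lemma}\label{lem:moments}
Let $\ell:A^*\to(\mathbb{R},+)$ be a morphism, $a$ a letter and $g$ a polynomial of degree less than $k$. The sum $\sum_{j:\,u_j=a}g(\ell(u_{[0,j)}))$ depends only on the $\sim_k$-class of $u$.
\end{lemma}

\begin{proof}
As a function of the word $v$, $g(\ell(v))$ is a polynomial of degree less than $k$ in the numbers $|v|_c$. It is therefore a linear combination of products $\prod_c\binom{|v|_c}{n_c}$ with $\sum_cn_c<k$. Such a product is the sum of the $\binom vw$ over the words $w$ with Parikh vector $(n_c)_c$. It remains to note that $\sum_{j:\,u_j=a}\binom{u_{[0,j)}}{w}=\binom u{wa}$.
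\end{proof}

\section{Distributions associated with a morphism}\label{sec:dist}

In this section and the next one, $\sigma$ is a primitive morphism with an infinite fixed point $\bx$. Let $\theta>1$ be its Perron eigenvalue. A positive left eigenvector gives a length $\ell(a)>0$ to each letter. Extending $\ell$ additively, we have $\ell(\sigma(u))=\theta\,\ell(u)$. Given $f:A\to\mathbb{C}^D$, put
$$G_u(z)=\sum_{0\le j<|u|}e^{z\ell(u_{[0,j)})}f(u_j).$$

\begin{definition}[Non-degenerate morphism]
The morphism $\sigma$ is {\em non-degenerate} if there are an injective map $f:A\to\mathbb{C}^D$ and a $D\times D$ matrix $M(z)$ of entire functions such that $M(0)$ is invertible and $G_{\sigma(a)}(z)=M(z)f(a)$ for all $a\in A$.
\end{definition}

In that case, $G_{\sigma(u)}(z)=M(z)\,G_u(\theta z)$ for every word $u$.

\begin{example}\label{exa:nondeg}
If the incidence matrix is invertible, take $f(a)=e_a$ and let $M(z)$ have columns $G_{\sigma(a)}(z)$. Then $M(0)$ is the incidence matrix, so $\sigma$ is non-degenerate.

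The morphism $\sigma_{q,m}$ is primitive because $\sigma_{q,m}(a)$ contains $a$ and $a+1$. Take $\ell(a)=1$ and $f(a)=\omega^a$ with $\omega=e^{2i\pi/m}$. Then $M(z)=\sum_{j<q}\omega^je^{jz}$ and $M(0)=(1-\omega^q)/(1-\omega)$. So $\sigma_{q,m}$ is non-degenerate when $m\nmid q$, even if its incidence matrix is singular.
\end{example}

We consider vector-valued distributions on $\mathbb{R}$ in the sense of Schwartz \cite{Hor}. The translation by $s$ is given by $\langle T_s\mu,g\rangle=\langle\mu,g(\cdot+s)\rangle$.

\begin{proposition}\label{pro:model}
Let $\sigma$ be non-degenerate. There exist an invertible matrix $K$ of some size $D'$ and $\mathbb{C}^{D'}$-valued distributions $\mu_a$, $a\in A$, with $\supp\mu_a\subset[0,\ell(a)]$ and the following properties. Put
$$\mu_u=\sum_{0\le j<|u|}T_{\ell(u_{[0,j)})}\,\mu_{u_j}\quad\text{and}\quad\langle\rho\mu,g\rangle=K\langle\mu,g(\theta\,\cdot)\rangle.$$
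\begin{enumerate}
\item For every word $u$, we have $\mu_{\sigma(u)}=\rho\mu_u$.
\item If $|u|=|v|$ and $\mu_u=\mu_v$, then $u=v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H$ be the Banach space of bounded holomorphic functions from the open unit disc to row vectors of size $D$. By Montel's theorem, the operator
$$U\psi(z)=\psi(z/\theta)\,M(z/\theta)$$
is compact. Choose $\epsilon>0$ smaller than the modulus of every eigenvalue of $M(0)$. The Riesz decomposition gives $U$-invariant closed subspaces with $H=W\oplus H'$, where $W$ has finite dimension, $U$ is invertible on $W$, and $U$ has spectral radius at most $\epsilon$ on $H'$. Since $(U^l\psi)(0)=\psi(0)M(0)^l$, every $\psi\in H'$ vanishes at $0$. Thus evaluation at $0$ maps $W$ onto the space of row vectors.

Let $\Psi$ be a matrix whose rows form a basis of $W$. Then $\Psi(0)$ has rank $D$, and
$$\Psi(z/\theta)M(z/\theta)=K\Psi(z)$$
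for an invertible matrix $K$. This equation extends $\Psi$ to an entire function. The functions $F_u=\Psi G_u$ satisfy $F_{\sigma(u)}(z)=KF_u(\theta z)$.

Given $z$, let $l\ge0$ be the least integer with $|z|\le\theta^l$. We have
$$F_a(z)=K^{-l}\,\Psi(z/\theta^l)\,G_{\sigma^l(a)}(z/\theta^l).$$
The last factor is a sum of $O(\theta^l)$ terms $e^{zt}f(c)$ with $0\le t\le\ell(a)$. Hence, for some constant $C$,
$$|F_a(z)|\le C(1+|z|)^C\max\{1,e^{\ell(a)\operatorname{Re}z}\}.$$
By the Paley--Wiener--Schwartz theorem \cite[Thm.~7.3.1]{Hor}, $F_a(z)=\langle\mu_a,e^{zt}\rangle$ for a distribution $\mu_a$ supported in $[0,\ell(a)]$. It follows that $F_u(z)=\langle\mu_u,e^{zt}\rangle$ for every word $u$, and this gives (1).

If $\mu_u=\mu_v$, then $G_u=G_v$ near $0$, where $\Psi(z)$ is injective, and thus everywhere. Letting $z\to-\infty$ gives $f(u_0)=f(v_0)$, so $u_0=v_0$. We delete this letter and repeat the argument to get (2).
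\end{proof}

\section{How to recover a factor from its moments}\label{sec:moments}

We assume that $\sigma$ is non-degenerate and keep the notation of Proposition~\ref{pro:model}. The aim is to show that a bounded number of moments of $\mu_u$ determines it among the distributions coming from factors of $\bx$.

\subsection{Tilings}

A {\em tiling} consists of a bi-infinite word $(a_j)_{j\in\mathbb{Z}}$, all of whose factors occur in $\bx$, and of real numbers $t_j$ with $t_{j+1}-t_j=\ell(a_j)$. Its tiles are the intervals $[t_j,t_{j+1}]$, labeled by the letters $a_j$. Let $\cM$ be the set of the distributions $\sum_jT_{t_j}\mu_{a_j}$ coming from tilings.

We use three standard consequences of primitivity \cite{Que}. The word $\bx$ is uniformly recurrent. Each of its factors occurs in a bi-infinite word as above. Each such bi-infinite word is, up to a shift, the image of another one under $\sigma$.

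\begin{lemma}\label{lem:tilings}
The set $\cM$ has the following properties.
\begin{enumerate}
\item The maps $T_s$ and $\rho$ are bijections of $\cM$.
\item Let $I$ be a bounded open interval. Every sequence in $\cM$ has a subsequence $(\mu_j)$ such that $\mu_j=T_{s_j}\mu$ on $I$, for some $\mu\in\cM$ and some $s_j\to0$.
\item If an element of $\cM$ is constant on a non-empty open interval, then $\cM$ has only one element.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\rho$ is injective. It corresponds to dilating a tiling by $\theta$ and subdividing each tile according to $\sigma$, and every tiling arises in this way. This gives (1).

For (2), the tiles meeting $I$ spell one of finitely many words, starting at a bounded position. Extract a subsequence along which the word is constant and the position converges.

For (3), if $\mu$ is constant on an interval, then $\rho^l\mu$ equals a constant $v_l$ on an interval whose length tends to infinity. Let $\nu\in\cM$ and let $I$ be a bounded open interval. By uniform recurrence, the word spelled by the tiles of $\nu$ that meet $I$ occurs inside this long interval for all large $l$. So $\nu=v_l$ on $I$ for all large $l$. Hence $v_l$ is eventually constant, and every element of $\cM$ is equal to its limit.
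\end{proof}

Let $r$ be an integer bounding the orders of the $\mu_a$, and let $\|g\|_r$ be the $C^r$ norm. For each bounded interval $I$, there is a constant $C$ such that
\begin{equation}\label{eq:order}
|\langle\mu,g\rangle|\le C\|g\|_r
\end{equation}
for all $\mu\in\cM$ and all $g$ of class $C^r$ supported in $I$. For $g$ compactly supported and of class $C^{r+1}$, we also have
\begin{equation}\label{eq:shift}
\langle T_s\mu-T_{s'}\mu,g\rangle=(s-s')\int_0^1\bigl\langle\mu,g'(\cdot+s'+w(s-s'))\bigr\rangle\,dw.
\end{equation}

Set $N=r+2$. For $n>0$ and $a\ge N$, let $\cP(n,a)$ be the set of polynomials divisible by $t^a(n-t)^a$. For $g\in\cP(n,a)$, the function $g^{[n]}=g\cdot1_{[0,n]}$ is of class $C^{r+1}$. When the degree is bounded, it depends continuously on $n$ and $g$ for the $C^{r+1}$ norm.

\begin{remark}\label{rem:dense}
If a distribution of order at most $r+1$ vanishes on $g^{[n]}$ for all $g\in\cP(n,a)$, then it vanishes on $(0,n)$. Indeed, if $\xi$ is a test function supported in $(0,n)$, then $\xi/(t^a(n-t)^a)$ is a limit of polynomials in $C^{r+1}([0,n])$.
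\end{remark}

\subsection{A bounded number of moments is enough}

\begin{proposition}\label{pro:key}
There exists $k_1$ with the following property. Let $\mu,\nu\in\cM$ and $n>0$. If $\langle\mu-\nu,g^{[n]}\rangle=0$ for all $g\in\cP(n,N)$ of degree less than $k_1$, then $\mu=\nu$ on $(0,n)$.
\end{proposition}

The proof is by compactness. Two tilings that contradict a large value of $k_1$ must have the same distribution, up to a small translation and except near the endpoints. We show that the translation is negligible, and then we magnify a neighborhood of an endpoint.

\begin{proof}
By Lemma~\ref{lem:tilings}(3), we may assume that no element of $\cM$ is constant on an interval. Suppose that, for every $j$, there is a counterexample $(\mu_j,\nu_j,n_j)$ to the statement with $k_1=j$. We pass to subsequences without changing the notation. Applying a power of $\rho$, we may assume that $n_j\in[1,\theta]$ and $n_j\to n$. By Lemma~\ref{lem:tilings}(2), we may also assume that
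$$\mu_j=T_{s_j}\mu\quad\text{and}\quad\nu_j=T_{s'_j}\nu\quad\text{on }(-1,\theta+1),$$
where $\mu,\nu\in\cM$ and $s_j,s'_j\to0$.

\medskip\noindent{\em Step 1: the limit.}
For any polynomial $p$, apply the hypothesis to $t^N(n_j-t)^Np(t)$ and let $j\to\infty$. By Remark~\ref{rem:dense}, $\mu=\nu$ on $(0,n)$. Put $\delta_j=s_j-s'_j$ and write $\mu_j-\nu_j=\alpha_j+\beta_j$, where
$$\alpha_j=\mu_j-T_{\delta_j}\nu_j,\qquad\beta_j=T_{\delta_j}\nu_j-\nu_j.$$
On a fixed neighborhood of $[0,\theta]$, we have $\alpha_j=T_{s_j}(\mu-\nu)$ and $\beta_j=T_{s_j}\nu-T_{s'_j}\nu$. Let $\eta_j\ge0$ be the least number such that $\alpha_j$ vanishes on $(\eta_j,n_j-\eta_j)$. Then $\eta_j\to0$.

Fix a smooth function $\zeta$ equal to $1$ on $(-\infty,2\theta]$ and to $0$ on $[3\theta,\infty)$. If $g\in\cP(n_j,N)$, $\lambda>6\theta$ and $\lambda\eta_j\le\theta$, then
\begin{equation}\label{eq:split}
\langle\alpha_j,g^{[n_j]}\rangle=\bigl\langle\alpha_j,g^{[n_j]}(t)\,\zeta(\lambda t)\bigr\rangle+\bigl\langle\alpha_j,g^{[n_j]}(t)\,\zeta(\lambda(n_j-t))\bigr\rangle.
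\end{equation}
Moreover, let $g$ be any polynomial of bounded degree, with coefficients $O(\Gamma)$, that vanishes to order $a\ge N$ at $0$. Leibniz's rule and \eqref{eq:order} give
\begin{equation}\label{eq:end}
\bigl\langle\alpha_j,g^{[n_j]}(t)\,\zeta(\lambda t)\bigr\rangle=O(\Gamma\lambda^{r-a}),
\end{equation}
and the analogous estimate holds at $n_j$.

\medskip\noindent{\em Step 2: for every $a$, we have $|\delta_j|=O(\eta_j^a)$ as $j\to\infty$.}
Otherwise there are $a\ge N$ and a subsequence along which $\delta_j\ne0$ and $\eta_j^a/\delta_j\to0$. Let $p$ be a polynomial, and put
$$g_j=t^{a+r}(n_j-t)^{a+r}p(t),\qquad g=t^{a+r}(n-t)^{a+r}p(t).$$
Use \eqref{eq:split} and \eqref{eq:end} with $\lambda=1/\eta_j$, or with $\lambda\to\infty$ if $\eta_j=0$. We get $\langle\alpha_j,g_j^{[n_j]}\rangle=O(\eta_j^a)$. For large $j$, this quantity is the opposite of $\langle\beta_j,g_j^{[n_j]}\rangle$. Dividing by $\delta_j$ and using \eqref{eq:shift}, we obtain $\langle\nu,(g^{[n]})'\rangle=0$. By Remark~\ref{rem:dense}, the derivative of $\nu$ vanishes on $(0,n)$, a contradiction.

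In particular, $\eta_j>0$ for large $j$. Indeed, $\eta_j=0$ would give $\delta_j=0$, and then $\mu_j=\nu_j$ on $(0,n_j)$. By minimality, $\eta_j$ or $n_j-\eta_j$ belongs to $\supp\alpha_j$. The two cases are exchanged by a reflection, which preserves all the properties of $\cM$ that we use. So we assume that $\eta_j\in\supp\alpha_j$.

\medskip\noindent{\em Step 3: magnification.}
Choose $\lambda_j=\theta^{l_j}$ such that $\lambda_j\eta_j\in[1,\theta)$, and put $\gamma_j=\rho^{l_j}\alpha_j$. For large $j$,
\begin{equation}\label{eq:gamma}
\gamma_j\text{ vanishes on }(\theta,5\theta),\quad\text{and}\quad\supp\gamma_j\cap[1,\theta)\ne\emptyset.
\end{equation}
Let $p$ be a polynomial and $Q(t)=t^Np(t)\,\zeta(t)\,1_{t>0}$. We claim that $\langle\gamma_j,Q\rangle\to0$.

Put $e=N+\deg p$, choose $c\ge0$ with $\|K\|\le\theta^c$, and fix an integer $a>e+r+c$. Let $w_j$ be the polynomial of degree less than $2a$ such that $t^a$ divides $w_j-1$ and $(n_j-t)^a$ divides $w_j$. Its coefficients are bounded because $n_j\in[1,\theta]$. The polynomial
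$$g_j(t)=(\lambda_jt)^Np(\lambda_jt)\,w_j(t)$$
belongs to $\cP(n_j,N)$, has bounded degree, and has coefficients $O(\lambda_j^e)$. For large $j$, the hypothesis, \eqref{eq:shift} and Step 2 give
$$\langle\alpha_j,g_j^{[n_j]}\rangle=-\langle\beta_j,g_j^{[n_j]}\rangle=O(\lambda_j^{e-a}).$$
Split the left-hand side by \eqref{eq:split} with $\lambda=\lambda_j$. The term at $n_j$ is $O(\lambda_j^{e+r-a})$. By \eqref{eq:end}, replacing $w_j$ by $1$ in the term at $0$ causes an error of the same order. Hence $\langle\alpha_j,Q(\lambda_j\,\cdot)\rangle=O(\lambda_j^{e+r-a})$, and
$$\langle\gamma_j,Q\rangle=K^{l_j}\langle\alpha_j,Q(\lambda_j\,\cdot)\rangle=O(\lambda_j^{c+e+r-a})\to0.$$

\medskip\noindent{\em Step 4: conclusion.}
Each $\gamma_j$ is a difference of two elements of $\cM$. By Lemma~\ref{lem:tilings}(2), we may assume that $\gamma_j=T_{x_j}\tilde\mu-T_{y_j}\tilde\nu$ on $(-1,5\theta)$, where $\tilde\mu,\tilde\nu\in\cM$ and $x_j,y_j\to0$. By Step 3, $\langle\tilde\mu-\tilde\nu,Q\rangle=0$ for every $p$. As in Remark~\ref{rem:dense}, every test function supported in $(0,2\theta)$ is a $C^r$ limit of such functions $Q$. So $\tilde\mu=\tilde\nu$ on $(0,2\theta)$. By \eqref{eq:gamma}, this equality also holds on $(\theta,5\theta)$. Thus, for large $j$,
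$$\gamma_j=T_{x_j}\tilde\mu-T_{y_j}\tilde\mu\quad\text{on }(1/2,4\theta).$$
If $x_j\ne y_j$ infinitely often, we divide by $x_j-y_j$. Then \eqref{eq:shift} and \eqref{eq:gamma} show that $\tilde\mu$ is constant on $(\theta,4\theta)$, which is excluded. So $x_j=y_j$ for large $j$, and $\gamma_j$ vanishes on $(1/2,4\theta)$. This contradicts \eqref{eq:gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:general} and of Theorem~\ref{the:main}(1)]
By Example~\ref{exa:nondeg}, the morphism is non-degenerate in both cases. Let $k\ge\max\{k_1,2r+2\}$ and let $u\sim_kv$ be factors of $\bx$. Put $n=\ell(u)=\ell(v)$; we may assume that $n>0$. If $g$ is a polynomial of degree less than $k$, then so is each coordinate of $s\mapsto\langle T_s\mu_a,g\rangle$. Lemma~\ref{lem:moments} therefore gives
\begin{equation}\label{eq:same}
\langle\mu_u-\mu_v,g\rangle=0\quad\text{whenever }\deg g<k.
\end{equation}

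Choose $\mu,\nu\in\cM$ coming from tilings in which $u$ and $v$, respectively, occupy $[0,n]$. A distribution of order at most $r$ annihilates every $C^r$ function whose derivatives of order at most $r$ vanish on its support \cite[Thm.~2.3.3]{Hor}. Since $\mu-\mu_u$ vanishes on $(0,n)$, we get, for $g\in\cP(n,N)$,
$$\langle\mu,g^{[n]}\rangle=\langle\mu_u,g^{[n]}\rangle=\langle\mu_u,g\rangle.$$
The same holds for $\nu$ and $v$. By Proposition~\ref{pro:key}, $\mu=\nu$ on $(0,n)$, so $\mu_u-\mu_v$ is supported in $\{0,n\}$. Any smooth function agrees up to order $r$, at both points, with a polynomial of degree less than $2r+2$. Hence \eqref{eq:same} gives $\mu_u=\mu_v$, and $u=v$ by Proposition~\ref{pro:model}(2).
\end{proof}

\begin{remark}
Over two letters, Theorem~\ref{the:general} has a converse for aperiodic words. A singular incidence matrix then has rank one, so every $b_{\bx,k}$ is bounded \cite[Cor.~3.6]{RSW}, whereas $p_\bx$ is unbounded.
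\end{remark}

\begin{remark}\label{rem:k0}
In Theorem~\ref{the:general}, $k_0$ must depend on the morphism. Indeed, with $\varphi=\sigma_{2,2}$, the morphism $0\mapsto\varphi^k(01)0$, $1\mapsto0$ satisfies the hypotheses, and its fixed point contains the distinct factors $\varphi^k(0)\sim_k\varphi^k(1)$.

In Theorem~\ref{the:main}(1), we have $k_0\ge3$ if $q>m$ and $q\not\equiv1\pmod m$. To see this, let $\tau=\sigma_{m,m}$. The word $\tau(a)$ is a prefix of $\sigma_{q,m}(a)$ and a suffix of $\sigma_{q,m}(a-q)$. The factors of length $2$ of $\bt_{q,m}$ are the words $c\,(c+1-j(q-1))$, for all letters $c$ and all $j\ge0$. So $\tau(a)\tau(a')$ is a factor whenever $a'-a$ is a multiple of $q-1$ modulo $m$. In particular, $\tau(0)\tau(q-1)\sim_2\tau(q-1)\tau(0)$ are two distinct factors. We do not know whether $k_0=3$ works for all $q$ and $m$ with $m\nmid q$.
\end{remark}

\section{How to cut factors when $m$ divides $q$}\label{sec:cut}

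From now on, $q=dm$, $\sigma=\sigma_{q,m}$ and $\bx=\bt_{q,m}$. Consider the morphisms
$$\tau:a\mapsto a(a+1)\cdots(a+m-1),\qquad\pi:a\mapsto a^d,\qquad\psi=\pi\tau,$$
and the word $\by=\pi(\bx)$. Since $\sigma=\tau\pi$, we have $\bx=\tau(\by)$ and $\by=\psi(\by)$. For $l\ge1$, the morphism $\Theta_l=\tau\psi^{l-1}$ is a composition of $l$ Parikh-constant morphisms. It has length $B_l=mq^{l-1}$, and $\bx=\Theta_l(\by)$.

\begin{definition}[Boundary words]
For a position $i$ of $\bx$, put $p_l(i)=\bx_{[B_lI,\,i)}$, where $I=\lfloor i/B_l\rfloor$ is the {\em position of order $l$} of $i$. For a position $I$ of $\by$, put $p(I)=\by_{[q\lfloor I/q\rfloor,\,I)}$.
\end{definition}

Knowing $p_l(i)$ amounts to knowing $i\bmod B_l$ and, if this residue is non-zero, the letter $\by_I$. If $I,J$ are the positions of order $l$ of $i\le j$, then
\begin{equation}\label{eq:cut}
p_l(i)\,\bx_{[i,j)}=\Theta_l(\by_{[I,J)})\,p_l(j)\quad\text{and}\quad p_{l+1}(i)=\Theta_l(p(I))\,p_l(i).
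\end{equation}

Write $u\approx_kv$ if $|u|=|v|$ and, for every letter, its positions in $u$ and in $v$ have the same power sums of degree less than $k$. By Lemma~\ref{lem:moments}, $u\sim_kv$ implies $u\approx_kv$. The converse holds for $k=1$. It also holds for $k=m=2$, since the positions of the letter $1$ in $u$ sum to $\binom u{01}+\binom u{11}$.

\begin{lemma}\label{lem:approx}
The relation $\approx_k$ is a congruence with the cancellation property. If $\tau(u)\approx_k\tau(v)$ or $\psi(u)\approx_k\psi(v)$, then $u\approx_{k-1}v$.
\end{lemma}

\begin{proof}
For an $m$th root of unity $\omega\ne1$, put $G^\omega_u(z)=\sum_j\omega^{u_j}e^{jz}$. Two words of the same length satisfy $u\approx_kv$ if and only if $G^\omega_u\equiv G^\omega_v\pmod{z^k}$ for all such $\omega$. The claims follow from the identities $G^\omega_{uv}=G^\omega_u+e^{|u|z}G^\omega_v$ and
\begin{equation}\label{eq:symbol}
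G^\omega_{\tau(u)}(z)=\frac{1-e^{mz}}{1-\omega e^z}\,G^\omega_u(mz),\qquad G^\omega_{\pi(u)}(z)=\frac{1-e^{dz}}{1-e^z}\,G^\omega_u(dz),
\end{equation}
because the first multiplier has a simple zero at $0$ and the second one does not vanish there.
\end{proof}

Let $\bw$ be $\bx$ or $\by$. Put $f(a)=e_a-e_{a+1}$ and consider the iterated sums
$$H_s(I)=\sum_{t<I}\binom{I-1-t}{s-1}f(\bw_t)\in\mathbb{Z}^m,\qquad s=1,2,3.$$
They satisfy $H_{s+1}(I)=\sum_{t<I}H_s(t)$.

\begin{lemma}\label{lem:ends}
Let $s\in\{2,3\}$. Suppose that $\bw_{[I,J)}\approx_s\bw_{[I',J')}$ and that these words have length $N\ge q^6$. Then $H_t(I)=H_t(I')$ and $H_t(J)=H_t(J')$ for $1\le t<s$.
\end{lemma}

\begin{proof}
A prefix of $\bw$ whose length is a multiple of $q^t$ is an image under $\sigma^t$ or $\psi^t$. By \eqref{eq:symbol}, all letters have the same power sums of degree less than $t$ in this prefix. So $H_t$ vanishes at the multiples of $q^t$. It follows that the coordinates of $H_1$, $H_2$ and $H_3$ are bounded in absolute value by $q/2$, $q^3/4$ and $q^6/8$, respectively.

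The sums $\sum_{I\le i<J}\binom{J-1-i}{t-1}f(\bw_i)$, for $t=1,2,3$, are
\begin{equation}\label{eq:window}
\begin{gathered}
H_1(J)-H_1(I),\qquad H_2(J)-H_2(I)-NH_1(I),\\
H_3(J)-H_3(I)-NH_2(I)-\tbinom N2H_1(I).
\end{gathered}
\end{equation}
The first $s$ of them take the same values for the two factors. By the second one, the coordinates of $N(H_1(I)-H_1(I'))$ are at most $q^3<N$ in absolute value. Thus $H_1(I)=H_1(I')$, and the first one gives $H_1(J)=H_1(J')$. If $s=3$, the third one now bounds the coordinates of $N(H_2(I)-H_2(I'))$ by $q^6/2<N$. So $H_2(I)=H_2(I')$, and the second one gives $H_2(J)=H_2(J')$.
\end{proof}

For $m=2$ and $\bw=\by$, let $h$ and $S$ be the first coordinates of $H_1$ and $H_2$. Here $\psi(0)=0^d1^d$, so $h$ takes most of its values twice in a block. We say that $I=qI_1+o$ and $I'=qI'_1+(q-o)$ are {\em mirror positions} if $0<o<d$ and $\by_{I_1}=\by_{I'_1}$. Their {\em sign} is $\varepsilon=(-1)^{\by_{I_1}}$.

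\begin{lemma}\label{lem:prefix}
The iterated sums determine the boundary words as follows.
\begin{enumerate}
\item For $\bw=\bx$, the vector $H_1(i)$ determines $p_1(i)$.
\item For $\bw=\by$ and $m\ge3$, the vector $H_1(I)$ determines $p(I)$.
\item For $\bw=\by$ and $m=2$, we have $h(I)=h(I')$ if and only if $p(I)=p(I')$ or $I,I'$ are mirror positions, in some order. For mirror positions written as above,
\begin{equation}\label{eq:mirror}
S(I')-S(I)=d^2\bigl(h(I'_1)-h(I_1)\bigr)+\varepsilon(d^2-o^2)\ne0.
\end{equation}
In particular, the pair $(H_1(I),H_2(I))$ determines $p(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $p_1(i)$ is the prefix of length $o$ of $\tau(a)$, then $H_1(i)=e_a-e_{a+o}$.

(2) Let $p(I)$ be the prefix of $\psi(a)$ of length $do+r$, with $0\le o<m$ and $0\le r<d$. Then
$$H_1(I)=d\,e_a-(d-r)e_{a+o}-r\,e_{a+o+1}.$$
This vector is zero exactly when $p(I)$ is empty. Otherwise its only positive coordinate has index $a$, and the next non-zero coordinate in cyclic order has index $a+\max(o,1)$. The positive coordinate is less than $d$ if $o=0$, and equal to $d$ if $o=1$, since $m\ge3$. So $a$ and $o$ are determined, and then so is $r$.

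(3) For any $I=qI_1+o$ with $0\le o<q$, and $\varepsilon=(-1)^{\by_{I_1}}$, we have
$$h(I)=\varepsilon\min(o,q-o),\qquad S(I)=d^2h(I_1)+\varepsilon\sum_{t<o}\min(t,q-t).$$
If $0<o<d$, the last sum is $o(o-1)/2$, and it becomes $d^2-o(o+1)/2$ when $o$ is replaced by $q-o$. This gives \eqref{eq:mirror}, whose value is not divisible by $d^2$.
\end{proof}

\begin{proposition}\label{pro:char}
Let $k\ge2$ and let $u=\bx_{[i,j)}$ and $v=\bx_{[i',j')}$ have length $n\ge q^{k+4}$. For $1\le l<k$, let $I,J,I',J'$ be the positions of order $l$ of $i,j,i',j'$, and consider the condition
\begin{equation}\tag{$C_l$}
p_l(i)=p_l(i'),\qquad p_l(j)=p_l(j'),\qquad\by_{[I,J)}\sim_{k-l}\by_{[I',J')}.
\end{equation}
Each of these conditions implies $u\sim_kv$. Conversely, $u\sim_kv$ implies $(C_{k-2})$ if $m=2$ and $k\ge3$, and it implies $(C_{k-1})$ in all other cases.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{eq:cut} and Lemma~\ref{lem:basic}.

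Assume that $u\sim_kv$. We prove by induction on $l$, up to the stated value, that $(C_l)$ holds with $\approx_{k-l}$ in place of $\sim_{k-l}$. This is enough because the two relations coincide at the last step.

By Lemmas~\ref{lem:ends} and~\ref{lem:prefix}(1), $p_1(i)=p_1(i')$ and $p_1(j)=p_1(j')$. The case $l=1$ then follows from \eqref{eq:cut} and Lemma~\ref{lem:approx}.

Assume that the claim holds for some $l$ below the stated value. Then $k-l\ge2$, and $k-l\ge3$ if $m=2$. Moreover, $J-I\ge\lfloor n/B_l\rfloor\ge q^6$ because $B_l\le q^{k-2}$. Lemmas~\ref{lem:ends} and~\ref{lem:prefix} give $p(I)=p(I')$ and $p(J)=p(J')$. By \eqref{eq:cut}, the boundary words of order $l+1$ agree. Finally,
\begin{equation}\label{eq:desub}
p(I)\,\by_{[I,J)}=\psi\bigl(\by_{[\lfloor I/q\rfloor,\lfloor J/q\rfloor)}\bigr)\,p(J),
\end{equation}
and Lemma~\ref{lem:approx} completes the induction.
\end{proof}

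\section{$k$-binomial complexity when $m$ divides $q$}\label{sec:count}

We first count the Parikh vectors of the factors of $\by$ together with their end letters. These numbers describe the abelian Rauzy graphs of $\by$ in the sense of \cite{RSW,GRW}.

The set of factors of $\bx$ is invariant under the addition of a constant to all letters. It is also invariant under reversal followed by $a\mapsto-a$, since this operation maps $\sigma^l(a)$ to $\sigma^l(-a-l(q-1))$. The word $\by$ inherits both symmetries.

\begin{lemma}\label{lem:pairs}
For every $D\ge1$, every pair of letters occurs at distance $D$ in $\bx$ and in $\by$.
\end{lemma}

\begin{proof}
If $q^s$ is the largest power of $q$ dividing $t+1$, then $\bx_{t+1}-\bx_t=1+s$ modulo $m$. So every word $cc'$ of length $2$ is a factor of $\bx$. For $q^l\ge D$, the last letter of $\sigma^l(c)$ and the $D$th letter of $\sigma^l(c')$ are at distance $D$ in $\sigma^l(cc')$, and they differ from $c$ and $c'$ by constants. For $\by$, start from a position congruent to $-1$ modulo $d$, and use the result for $\bx$.
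\end{proof}

\begin{proposition}\label{pro:count}
Let $N\ge q$. As $I$ varies, the quantities
$$P(\by_{[I,I+N)}),\qquad\bigl(P(\by_{[I,I+N)}),\by_{I+N}\bigr),\qquad\bigl(\by_I,P(\by_{[I,I+N)}),\by_{I+N}\bigr)$$
take $V(N)$, $R(N)$ and $E(N)$ values, respectively. Exactly $m\kappa(N)$ of the triples have equal end letters. If $m=2$, then $V(N)=q+1-\|N\|$.
\end{proposition}

\begin{proof}
Modulo $(1,\ldots,1)$, the Parikh vector is $P(p(I+N))-P(p(I))$. By Lemma~\ref{lem:pairs}, all pairs of prefixes with compatible lengths occur. This gives $V(N)$. For $m=2$, the difference $h(I+N)-h(I)$ has the parity of $N$ and changes by at most $2$ when $I$ increases by $1$. Its absolute value is at most $\|I\|+\|I+N\|\le q-\|N\|$, and both extreme values are reached with $I\equiv d\pmod q$. So it takes $q+1-\|N\|$ values.

\medskip\noindent{\em Factors of $\bx$.}
Let $j-i=L\ge m$. Put $a=\bx_i$ and $a'=\bx_j$, and let $c,c'$ be the first letters of the $\tau$-blocks containing $i$ and $j$. The Parikh vector of $\bx_{[i,j)}$ is equivalent to the datum
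\begin{equation}\label{eq:xdata}
H_1(j)-H_1(i)=e_{c'}-e_c+e_a-e_{a'},\qquad\text{where }c'-c=a'-a-L.
\end{equation}
By Lemma~\ref{lem:pairs}, all $(a,a',c,c')$ satisfying this relation occur. For given $a$ and $a'$, there are thus $m$ Parikh vectors, except when $a'-a=L$, in which case there is one. Write $[\,\cdot\,]$ for the indicator of a condition. The number of triples with $a\ne a'$ is
$$X(L)=m(m-1)\bigl(m-1+[m\mid L]\bigr).$$
If only $a'$ is given, we count the vectors $e_a+e_{c'}-e_c$ with $a+c'-c=a'-L$. There are $m(m+1)/2$ unordered pairs $\{a,c'\}$, repetitions being allowed. The $m$ pairs containing $a'-L$ give the same vector, and the others give new, distinct vectors. The number of pairs $(P(\bx_{[i,j)}),a')$ is therefore $Y=\frac12m^2(m-1)+m$.

\medskip\noindent{\em Factors of $\by$.}
Write $N=dL+s$, $I=di+r$ and $I+N=dj+r'$, with $0\le s,r,r'<d$. Then $j-i=L$ if $r<d-s$, and $j-i=L+1$ otherwise. With $a=\by_I=\bx_i$ and $a'=\by_{I+N}=\bx_j$, we have
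\begin{equation}\label{eq:ydata}
P(\by_{[I,I+N)})=d\,P(\bx_{[i,j)})-r\,e_a+r'e_{a'}.
\end{equation}
We will use the identities
$$\chi(N)=(d-s)[m\mid L]+s[m\mid L+1],\qquad\chi(N)-[m\mid L]=\min\{\chi(N),\chi(N+1)\}.$$
If $a\ne a'$, then \eqref{eq:ydata}, read modulo $d$, determines $r$. So the number of triples with distinct end letters is
$$Z=(d-s)X(L)+sX(L+1)=m(m-1)\bigl(d(m-1)+\chi(N)\bigr).$$

Now fix $a=a'$. Subtract $s\,e_a$ from \eqref{eq:ydata}, divide by $d$, and apply the linear map $e_c\mapsto f(c)$, which is injective on vectors with a given sum. By \eqref{eq:xdata}, the values obtained form the set
$$\mathcal{S}_0=\{e_{c-L}-e_c:c\in A\}$$
if $s=0$, and the union of $\mathcal{S}_0$ with
$$\mathcal{S}_1=\{e_{c-L-1}-e_c+e_{a+1}-e_a:c\in A\}$$
if $s>0$. The set $\mathcal{S}_0$ has one element if $m\mid L$, and $m$ elements otherwise. If $m$ divides $L$ or $L+1$, one of the two sets is a singleton contained in the other, so the union has $m$ elements. Otherwise both sets have $m$ elements. An element of $\mathcal{S}_1$ then lies in $\mathcal{S}_0$ exactly when a cancellation occurs, i.e., for $c=a+1$ and for $c=a+L+1$. So the union has $2m-2$ elements. In every case there are $\kappa(N)$ values, and the total number of triples is $Z+m\kappa(N)=E(N)$.

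Finally, suppose that only $a'$ is given. Modulo $d$, the vector $P(\by_{[I,I+N)})-s\,e_{a'}$ equals $r(e_{a'}-e_a)$. If $r\ne0$ and $a\ne a'$, this residue is non-zero and determines $a$ and $r$. These cases give $Z-X(L)$ pairs. In the remaining cases the vector is $dP(w)$, where $|w|=L$ and $wa'$ is a factor of $\bx$. Namely, $w=\bx_{[i,j)}$ if $r<d-s$, and $w=\bx_{[i+1,j)}$ otherwise. All these vectors arise with $r=0$. The number of pairs is thus $Z-X(L)+Y=R(N)$.
\end{proof}

Fix $k\ge2$ and $n=NB+r\ge q^{k+4}$, where $B=B_{k-1}$ and $0\le r<B$. The {\em type} of an occurrence $\bx_{[i,j)}$ of a factor of length $n$ is the triple
$$\bigl(p_{k-1}(i),\,P(\by_{[I_1,J_1)}),\,p_{k-1}(j)\bigr),$$
where $I_1,J_1$ are the positions of order $k-1$ of $i,j$. By Proposition~\ref{pro:char}, occurrences of the same type are $k$-binomially equivalent. The converse holds unless $m=2$ and $k\ge3$. The next lemma deals with this exception.

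\begin{lemma}\label{lem:merge}
Let $m=2$ and $k\ge3$. If $r\ne0$, distinct types give distinct $\sim_k$-classes. If $r=0$, exactly $2(d-1)\kappa(N)$ classes consist of two types, and every other class consists of one type.
\end{lemma}

\begin{proof}
Consider two occurrences $\bx_{[i,j)}$ and $\bx_{[i',j')}$. Let $I,J,I',J'$ be the corresponding positions of order $k-2$, and $I_1,J_1,I'_1,J'_1$ those of order $k-1$. By Proposition~\ref{pro:char}, Lemma~\ref{lem:ends} and \eqref{eq:window}, the two factors are equivalent if and only if their boundary words of order $k-2$ agree and
\begin{equation}\label{eq:binary}
h(I)=h(I'),\qquad h(J)=h(J'),\qquad S(J')-S(J)=S(I')-S(I).
\end{equation}
Assume that this is the case. If $p(I)=p(I')$, then $J\equiv J'\pmod q$, so $p(J)=p(J')$ by Lemma~\ref{lem:prefix}(3). Then \eqref{eq:cut}, \eqref{eq:desub} and Lemma~\ref{lem:approx} show that the types are equal.

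Otherwise, up to exchanging the occurrences, $I\equiv o$ and $I'\equiv q-o$ modulo $q$ are mirror positions with $0<o<d$. Then $J\not\equiv J'\pmod q$, so $J$ and $J'$ are mirror positions too, in some order. Mirror positions carry different letters. Hence the boundary words of order $k-2$ must all be empty. Since $I+I'\equiv J+J'\equiv0\pmod q$, the length $J-I=J'-I'$ is congruent to $0$ or $d$ modulo $q$. Let $\varepsilon$ and $\varepsilon'$ be the signs of the two mirror pairs, and put
$$\Delta=\bigl(h(J'_1)-h(I'_1)\bigr)-\bigl(h(J_1)-h(I_1)\bigr).$$

If $J-I\equiv d$, then $J\equiv d+o$ and $J'\equiv d-o$. The lengths $J'_1-I'_1$ and $J_1-I_1$ differ by one, so $\Delta$ is odd. By \eqref{eq:mirror}, the last equation of \eqref{eq:binary} reads
$$d^2\Delta=\varepsilon(d^2-o^2)+\varepsilon'\bigl(d^2-(d-o)^2\bigr).$$
The absolute value of the right-hand side lies strictly between $d^2$ and $2d^2$ if $\varepsilon=\varepsilon'$, and it is less than $d^2$ otherwise. So this case cannot occur.

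If $J-I\equiv0$, then $r=0$ and $\Delta$ is even. The equation reads $d^2\Delta=(\varepsilon-\varepsilon')(d^2-o^2)$. It holds if and only if $\varepsilon=\varepsilon'$ and $\Delta=0$. This means that the triple $(\by_{I_1},P(\by_{[I_1,J_1)}),\by_{J_1})$ has equal end letters and is the same for both occurrences.

Conversely, each such triple and each $o$ with $0<o<d$ define two types, with $i\equiv oB_{k-2}$ and $i'\equiv(q-o)B_{k-2}$ modulo $B$, for which \eqref{eq:binary} holds. These pairs of types are disjoint. By Proposition~\ref{pro:count}, there are $2(d-1)\kappa(N)$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}(2)]
We count the types according to $o=i\bmod B$. Besides $o$ and the Parikh vector, a type records the letter $\by_{I_1}$ when $o\ne0$, and the letter $\by_{J_1}$ when $o+r\not\equiv0\pmod B$. The length $J_1-I_1$ is $N$ if $o+r<B$, and $N+1$ otherwise. Since $N\ge q$, Proposition~\ref{pro:count} applies.

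If $r=0$, there are $V(N)$ types with $o=0$, and $E(N)$ types for each of the $B-1$ other values of $o$.

If $r>0$, there are $R(N)$ types with $o=0$. There are $E(N)$ types for each $o$ with $0<o<B-r$, and $E(N+1)$ types for each $o$ with $B-r<o<B$. For $o=B-r$, a type amounts to a pair $(a,P(w))$, where $aw$ is a factor of $\by$ and $|w|=N$. By the reversal symmetry of $\by$, there are $R(N)$ such pairs.

By Proposition~\ref{pro:char} and Lemma~\ref{lem:merge}, the number of $\sim_k$-classes is the number of types, minus $c(N)$ when $r=0$. This is the announced formula.
\end{proof}

\end{document}
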